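# Support-Constrained Linearized Reed-Solomon Codes with Small Extension Degree

Claude

*Autonomous unpublished manuscript*

## Abstract

The GM-MSRD theorem of Liu, Wei, Wachter-Zeh and Schwartz realizes every zero pattern that satisfies the MDS condition by an $[n,k]_{q^m}$ linearized Reed-Solomon (LRS) code. It requires $m\ge\max\{r,\,k-1+\log_qk\}$, where $r$ is the largest block length, so the field size is exponential in $k$.

We show that $m\ge 2r+\frac r2\log_2\lceil k/r\rceil$ suffices over a base field of size $O(n^2)$. If the blocks have equal length and the zero sets are unions of blocks, then $m\ge 2r-1$ suffices, and this is optimal. If the block representatives are prescribed and $q>k$, then $m=O(r+\sqrt{rk})$ suffices, and this order is optimal. We also prove the conjecture of the same authors that $m\ge n$ suffices for Gabidulin codes over every base field.

## 1 Motivation and Overview

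When a code is encoded at several nodes that each hold only some of the messages, certain entries of its generator matrix must vanish. Dau, Song and Yuen [DSY14] conjectured that Reed-Solomon codes admit every zero pattern that an MDS code can admit. Lovett [Lov18] and Yildiz and Hassibi [YH19] proved this. The result was extended to Gabidulin codes in [YH20], and to LRS codes, which have maximum sum-rank distance (MSRD), in [LWWS25] and [Liu24, Section 4.3].

An LRS code with $\ell$ blocks of length at most $r$ exists as soon as $q>\ell$ and $m\ge r$. This paper studies how much of this small field size survives under support constraints. The results are as follows.

| Setting | Base field | Sufficient $m$ | Necessary in the worst case |
|---|---|---|---|
| Known [LWWS25, Liu24] | $q>\ell$ | $\max\{r,k-1+\log_qk\}$ | $r$ |
| All patterns | $q>\ell+k(n-k)$ | $2r+\frac r2\log_2\lceil k/r\rceil$ | $2r-1$ |
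| Block-wise patterns | $q>\ell+k(n-k)$ | $2r-1$ | $2r-1$ |
| Prescribed representatives | $q>\max\{\ell,k\}$ | $2\sqrt{(r+2)k}+r+2$ | $\sqrt{rk/2}$ |
| Gabidulin codes ($\ell=1$) | every $q$ | $n$ | $n$ |

Sections 2 and 3 introduce support-constrained codes and LRS codes. Section 4 states the main theorem and reduces it to a claim about a determinant. Section 5 proves the claim, with one induction deferred to the Appendix. Section 6 gives the lower bounds.

## 2 Support-Constrained Codes

Partition $[n]=\{1,\dots,n\}$ into blocks $B_1,\dots,B_\ell$ of lengths $n_1,\dots,n_\ell$. Let $r:=\max_ln_l$, and let $l(j)$ be the index of the block containing $j$. We assume $1\le k<n$ and write $h:=n-k$. For a family of sets $S_i$, we write $S_\Omega:=\bigcup_{i\in\Omega}S_i$.

An $[n,k]$ code *realizes* $Z_1,\dots,Z_k\subseteq[n]$ if it has a generator matrix with $G_{ij}=0$ for all $j\in Z_i$. An MDS code, and in particular an MSRD code, can do so only if
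$$\Big|\bigcap_{i\in\Omega}Z_i\Big|+|\Omega|\le k\qquad\text{for all }\varnothing\ne\Omega\subseteq[k].\tag{1}$$
We call the pattern *block-wise* if all blocks have length $r$ and every $Z_i$ is a union of blocks.

**Theorem 2.1** (GM-MSRD condition [LWWS25, Liu24]; [YH20] for $\ell=1$). *If (1) holds, $q>\ell$ and $m\ge\max\{r,k-1+\log_qk\}$, then some $[n,k]_{q^m}$ LRS code realizes $Z_1,\dots,Z_k$.*

It is conjectured in [LWWS25, Conjecture 1] that $m\ge n$ suffices for Gabidulin codes, and that $q\ge n$ suffices for generalized Reed-Solomon codes.

The GM-MDS theorem has also been extended to independent generic points on a variety [BDG24], to kernel patterns in the rank metric [GXYZ24], and to folded codes [RVW24]. To our knowledge, the bound on $m$ in Theorem 2.1 has not been improved.

## 3 Linearized Reed-Solomon Codes

Let $N_u(a):=a^{(q^u-1)/(q-1)}$, so that $N_m$ is the norm of $\mathbb F_{q^m}/\mathbb F_q$. *Block representatives* are elements $a_1,\dots,a_\ell\in\mathbb F_{q^m}^*$ from distinct conjugacy classes, that is, with distinct norms. A vector $\boldsymbol\beta\in\mathbb F_{q^m}^n$ is *admissible* if its entries in each block are linearly independent over $\mathbb F_q$.

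Put $\Theta_{\mathbf a}\mathbf v:=(a_{l(j)}v_j^q)_{j\in[n]}$. For admissible $\boldsymbol\beta$, the LRS code $\mathcal C_k(\mathbf a,\boldsymbol\beta)$ is spanned by
$$\Theta_{\mathbf a}^u\boldsymbol\beta=\big(N_u(a_{l(j)})\,\beta_j^{q^u}\big)_{j\in[n]},\qquad 0\le u<k .$$
It has dimension $k$ and minimum sum-rank distance $n-k+1$ [Mar18]. Here the sum-rank weight of a vector is the sum of the $\mathbb F_q$-ranks of its blocks. In particular, the code is MDS. Gabidulin codes are the case $\ell=1$, $a_1=1$.

Write $\bar{\mathbf a}:=(a_1^{-1},\dots,a_\ell^{-1})$. We need the duality of [MK19] in the following form.

**Lemma 3.1.** *The dual of $\mathcal C_h(\bar{\mathbf a},\boldsymbol\gamma)$ is $\mathcal C_k(\mathbf a,\boldsymbol\beta)$ for some admissible $\boldsymbol\beta$.*

*Proof.* The vectors $\Theta_{\bar{\mathbf a}}^u\boldsymbol\gamma$ with $1-k\le u\le h-1$ span an $[n,n-1]$ LRS code. Let $\boldsymbol\beta$ span its dual. This code has no word of sum-rank weight one, so $\boldsymbol\beta$ is admissible. Since $\langle\Theta_{\mathbf a}\mathbf v,\Theta_{\bar{\mathbf a}}\mathbf w\rangle=\langle\mathbf v,\mathbf w\rangle^q$, we get $\langle\Theta_{\mathbf a}^i\boldsymbol\beta,\Theta_{\bar{\mathbf a}}^u\boldsymbol\gamma\rangle=0$ for $0\le i<k$ and $0\le u<h$. ∎

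For $\mathbf t=(t_1,\dots,t_\ell)$ and $\mathbf b=(b_{\iota,j})_{0\le\iota<m,\,j\in[n]}$, let $\mathbf K_{d,m}(\mathbf t,\mathbf b)$ be the $d\times n$ matrix whose row $u=em+\iota$, for $0\le u<d$, is $(t_{l(j)}^e\,b_{\iota,j})_j$. The generator matrix of $\mathcal C_h(\bar{\mathbf a},\boldsymbol\gamma)$ is $\mathbf K_{h,m}(\mathbf t,\mathbf b)$ with
$$t_l=N_m(a_l^{-1}),\qquad b_{\iota,j}=N_\iota(a_{l(j)}^{-1})\,\gamma_j^{q^\iota}.\tag{2}$$

## 4 GM-MSRD Condition with Small Extension Degree

**Theorem 4.1.** *Let $Z_1,\dots,Z_k$ satisfy (1). In each of the following cases, they are realized by an $[n,k]_{q^m}$ LRS code with block lengths $n_1,\dots,n_\ell$.*

- *(i) $q>\ell+k(n-k)$ and $m\ge2r+\frac r2\log_2\lceil k/r\rceil$.*
- *(ii) $q>\ell+k(n-k)$, $m\ge2r-1$, and the pattern is block-wise.*
- *(iii) $q>\max\{\ell,k\}$ and $m\ge2\sqrt{(r+2)k}+r+2$.*
- *(iv) $q>\ell$ and $m\ge\max\{r,\,n-k+\log_qk\}$.*

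*In (iii) and (iv), the block representatives can be prescribed arbitrarily.*

We construct a parity-check matrix. A *support system* is a family of sets $S_i\subseteq[n]\setminus Z_i$, $i\in[k]$, with $|S_i|=h+1$ and $S_{[k]}=[n]$. By [YH20, Corollary 3], the sets $Z_i$ can be enlarged to size $k-1$ while preserving (1). Their complements then form a support system with
$$|S_\Omega|\ge h+|\Omega|\qquad\text{for all }\varnothing\neq\Omega\subseteq[k].\tag{3}$$

Given a support system, put $J_j:=\{i\mid j\in S_i\}$. Let $\mathbf H$ be an $h\times n$ matrix with columns $\mathbf h_j$. Consider the following conditions on row vectors $\eta_1,\dots,\eta_k$ of length $h$:
$$\eta_i\mathbf h_j=\eta_{i'}\mathbf h_j\qquad\text{for all }j\in[n],\ i,i'\in J_j.\tag{4}$$
Set $\eta_k=0$, and for each $j$ compare one fixed element of $J_j$ with the others. This gives $k(h+1)-n=h(k-1)$ equations in $h(k-1)$ unknowns. Let $P(\mathbf H)$ be their determinant.

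The polynomial $P$ is homogeneous of degree $|J_j|-1\le k-1$ in $\mathbf h_j$. We have $P(\mathbf H)\ne0$ if and only if (4) forces $\eta_1=\dots=\eta_k$. This property is invariant under invertible row operations on $\mathbf H$.

**Lemma 4.1.** *Suppose that $\mathbf H|_{S_i}$ has rank $h$ for all $i$. Let $\mathbf g_i\ne\mathbf 0$ be a vector in $\ker\mathbf H$ supported in $S_i$. Then $P(\mathbf H)\ne0$ if and only if $\mathbf g_1,\dots,\mathbf g_k$ are linearly independent.*

*Proof.* A solution of (4) defines a word $\mathbf w$ by $w_j=\eta_i\mathbf h_j$ for $j\in S_i$. This is a linear bijection onto the words whose restriction to each $S_i$ lies in the row space of $\mathbf H|_{S_i}$. These are the words orthogonal to all $\mathbf g_i$. Hence the solution space has dimension $n-\operatorname{rank}(\mathbf g_1,\dots,\mathbf g_k)$, while the constant solutions have dimension $n-k$. ∎

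**Claim 1.** *In cases (i) and (ii), there is a support system for which $P(\mathbf K_{h,m}(\mathbf t,\mathbf b))$ is a nonzero polynomial in $\mathbf t,\mathbf b$. In case (iii), there is one for which it is a nonzero polynomial in $\mathbf b$ for all distinct $t_1,\dots,t_\ell\in\overline{\mathbb F}_q$.*

We first derive the theorem from the claim. We repeatedly use that a nonzero polynomial of degree less than $|X|$ in each variable has a nonzero value at a point with coordinates in $X$.

*Proof of Theorem 4.1.* By Lemmas 3.1 and 4.1, it suffices to find a code $\mathcal C_h(\bar{\mathbf a},\boldsymbol\gamma)$ whose generator matrix $\mathbf H$ satisfies $P(\mathbf H)\neq0$.

In cases (i) and (ii), we first choose $\mathbf t$. The $t_l$-degree of $P(\mathbf K_{h,m}(\mathbf t,\mathbf b))$ is at most $r(k-1)(h-1)/m\le kh$. Multiplying by $\prod_lt_l\prod_{l<l'}(t_l-t_{l'})$ adds $\ell$ to this degree. Hence there are distinct $t_l\in\mathbb F_q^*$ for which the polynomial in $\mathbf b$ is nonzero. Choose $a_l$ with $N_m(a_l^{-1})=t_l$. In case (iii), take the prescribed $a_l$ and define $\mathbf t$ by (2).

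Fix a basis $\omega_1,\dots,\omega_m$ of $\mathbb F_{q^m}/\mathbb F_q$, and substitute
$$b_{\iota,j}=N_\iota(a_{l(j)}^{-1})\sum_{v=1}^m\omega_v^{q^\iota}\xi_{v,j}.$$
This linear change of variables is invertible, so we obtain a nonzero polynomial in the $\xi_{v,j}$. Multiply it, for each $l$, by one $n_l\times n_l$ minor of $(\xi_{v,j})_{v\in[m],j\in B_l}$. The product has degree at most $k<q$ in each variable, so it is nonzero at some point with $\xi_{v,j}\in\mathbb F_q$. The vector with entries $\gamma_j=\sum_v\xi_{v,j}\omega_v$ is then admissible, and $P(\mathbf H)\ne0$ by (2).

For case (iv), take a support system satisfying (3). Apply Theorem 2.1 with a single block and a large extension degree to the sets $[n]\setminus S_i$. By Lemmas 3.1 and 4.1, $P\big((\gamma_j^{q^u})_{u<h,\,j\in[n]}\big)$ is a nonzero polynomial in $\boldsymbol\gamma$.

Choose $c_l\in\overline{\mathbb F}_q$ with $c_l^{q-1}=a_l^{-1}$. Then $N_u(a_l^{-1})\gamma^{q^u}=c_l^{-1}(c_l\gamma)^{q^u}$, so $P(\mathbf H)$ is also a nonzero polynomial in $\boldsymbol\gamma$. Multiply it by the Moore determinants $\det(\gamma_j^{q^u})_{u<n_l,\,j\in B_l}$, whose nonvanishing means admissibility. The degree of the product in each $\gamma_j$ is at most
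$$(k-1)q^{h-1}+q^{r-1}<2q^{m-1}\le q^m .$$
Hence it is nonzero at some $\boldsymbol\gamma\in\mathbb F_{q^m}^n$. ∎

**Corollary 4.1** (Gabidulin part of [LWWS25, Conjecture 1]). *If (1) holds, then for every prime power $q$ and every $m\ge n$, some $[n,k]_{q^m}$ Gabidulin code realizes $Z_1,\dots,Z_k$.*

*Proof.* Apply (iv) with $\ell=1$, noting that $\log_qk\le k$. The excluded case $k=n$ follows from Hall's marriage theorem. ∎

If only the MSRD property is required, the conditions on $q$ can be dropped.

**Corollary 4.2.** *If (1) holds, then for every prime power $q$, the pattern is realized by a linear code that is MSRD with respect to $\mathbb F_q$ over a field of size at most $(qn^2)^{\lceil r(2+\frac12\log_2\ell)\rceil}$.*

*Proof.* Apply (i) over the smallest extension $\mathbb F_{q^e}$ with $q^e>\ell+k(n-k)$. We have $q^e\le qn^2$ and $\lceil k/r\rceil\le\ell$. Ranks over $\mathbb F_q$ are at least ranks over $\mathbb F_{q^e}$, so the code is also MSRD with respect to $\mathbb F_q$. ∎

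**Example 4.1.** Take $256$ blocks of length $4$ and $k=512$. Theorem 2.1 gives $(q,m)=(257,513)$, about $4107$ bits per symbol. Case (i) gives $(q,m)=(2^{19},22)$, which is $418$ bits.

## 5 More General Results behind Claim 1

We start from a matrix with slightly fewer than $h$ rows that satisfies a list-decoding inequality. Appending generic rows preserves this inequality, and each such row costs one unit of $m$.

We use the agreement hypergraphs of [GLSTW21] and the link between list decoding and zero patterns from [BGM23]. All fields in this section contain $F:=\overline{\mathbb F}_q$.

A *hypergraph* on a set $V$ of $s$ vertices is a tuple $\mathcal J=(J_1,\dots,J_n)$ of subsets of $V$. Its weight is $\operatorname{wt}(\mathcal J):=\sum_j\max\{|J_j|-1,0\}$. Let $\mathcal J[\Omega]:=(J_j\cap\Omega)_j$. For a partition $\pi$ of $V$, let $\mathcal J/\pi$ be obtained by contracting each part to a vertex. Then
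$$\operatorname{wt}(\mathcal J)=\operatorname{wt}(\mathcal J/\pi)+\sum_{\Omega\in\pi}\operatorname{wt}(\mathcal J[\Omega]).\tag{5}$$

For a matrix $\mathbf H\in L^{d\times n}$ over a field $L$, we use the following notions.

- A *solution* is a family $(\eta_i)_{i\in V}$ in $L^d$ satisfying (4). The solution space has dimension $d+\kappa$, which defines $\kappa\ge0$.
- $\mathbf H$ *separates* $\mathcal J$ if any two vertices receive different vectors in some solution. Since $L$ is infinite, a single solution then has pairwise distinct $\eta_i$.
- A *dependency* is an array $(g_{ij})$ with $g_{ij}=0$ for $i\notin J_j$, with $\sum_ig_{ij}=0$ for all $j$, and with $\sum_jg_{ij}\mathbf h_j=\mathbf 0$ for all $i$. The space of dependencies has dimension $\delta$.

The arrays with the first two properties form a space of dimension $\operatorname{wt}(\mathcal J)$. The associated linear forms $\sum_{i,j}g_{ij}\eta_i\mathbf h_j$ cut out the solution space. Therefore
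$$\delta=\operatorname{wt}(\mathcal J)+\kappa-d(s-1).\tag{6}$$

Separation and the numbers $\kappa,\delta$ do not change under field extension. Separation passes to every $\mathcal J[\Omega]$. The *solution partition* $\pi$ groups the vertices on which all solutions agree. The hypergraph $\mathcal J/\pi$ is separated and has the same $\kappa$.

**Definition 5.1.** A matrix is *$\theta$-good* if every hypergraph on $s\ge2$ vertices that it separates has weight less than $\theta(s-1)$.

### 5.1 Appending Generic Rows

**Lemma 5.1.** *Let $\mathbf H\in L^{d\times n}$ be $\theta$-good for an integer $\theta\le n$. Then every separated hypergraph satisfies $\delta\le(\theta-d)(s-1)$.*

*Proof.* By (6), we must show $\operatorname{wt}(\mathcal J)+\kappa\le\theta(s-1)$. Take a counterexample with $s$ minimal and, subject to this, with $\sum_j|J_j|$ maximal. Then $s\ge2$. By goodness, $\kappa\ge2$ and some $J_j\neq V$.

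Add a vertex to this $J_j$ to obtain $\mathcal J'$. Either the weight and the solutions are unchanged, or the weight grows by one and $\kappa$ drops by at most one. Thus $\kappa'\ge1$ and $\operatorname{wt}(\mathcal J')+\kappa'>\theta(s-1)$.

By maximality, $\mathcal J'$ is not separated, so its solution partition $\pi$ has fewer than $s$ parts. Minimality gives $\operatorname{wt}(\mathcal J'/\pi)+\kappa'\le\theta(|\pi|-1)$. For a part $\Omega$ with $|\Omega|\ge2$, the hypergraph $\mathcal J[\Omega]$ is separated, so
$$\operatorname{wt}(\mathcal J'[\Omega])\le\operatorname{wt}(\mathcal J[\Omega])+1\le\theta(|\Omega|-1).$$
Summing according to (5) gives a contradiction. ∎

The next lemma is in the spirit of Lovász's description of Dilworth truncation by a generic hyperplane [Lov77].

**Lemma 5.2.** *Let $\mathfrak C$ be a class of hypergraphs closed under $\mathcal J\mapsto\mathcal J[\Omega]$, and let $c\ge1$. Suppose that $\delta\le c(s-1)$ for all members of $\mathfrak C$ separated by $\mathbf H\in L^{d\times n}$. Let $\mathbf H'$ arise by appending a row $(y_1,\dots,y_n)$ of indeterminates. Then, over $L(y_1,\dots,y_n)$, all members of $\mathfrak C$ separated by $\mathbf H'$ satisfy $\delta'\le(c-1)(s-1)$.*

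*Proof.* We use induction on $s$. Write a solution for $\mathbf H'$ as $(\eta_i,\phi_i)_i$, so that
$$\eta_i\mathbf h_j+\phi_iy_j=w_j\qquad(i\in J_j)$$
for suitable $w_j$. Let $(g_{ij})$ be a dependency for $\mathbf H'$. Apply $\partial/\partial y_{j_0}$ to these equations, multiply by $g_{ij}$, and sum over $i$ and $j$. All derivatives of $\eta_i$, $\phi_i$ and $w_j$ cancel, which leaves
$$\sum_i\phi_i\,g_{ij_0}=0\qquad\text{for every }j_0 .$$
Hence $(\phi_ig_{ij})$ is again a dependency.

The space of dependencies is thus invariant under a diagonalizable operator. It is therefore the direct sum of the dependency spaces of the $\mathcal J[\Omega]$, where $\Omega$ runs over the level sets of $\phi$.

If some solution has nonconstant $\phi$, induction gives
$$\delta'\le(c-1)\sum_\Omega(|\Omega|-1)\le(c-1)(s-1).$$
Otherwise, which includes the case $s=1$, the matrix $\mathbf H$ already separates $\mathcal J$ and $\kappa'=\kappa$. Then (6) gives $\delta'=\delta-(s-1)\le(c-1)(s-1)$. ∎

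Let $\mathbf D:=\operatorname{diag}(t_{l(j)})_{j\in[n]}$. A matrix is an *$m$-chain matrix* for $\mathbf t$ if its rows can be arranged into $m$ chains $\mathbf v,\mathbf v\mathbf D,\dots,\mathbf v\mathbf D^{\lambda-1}$ of lengths $\lambda\ge0$. If the lengths differ by at most one, it has the form $\mathbf K_{d,m}(\mathbf t,\mathbf b)$ up to the order of the rows. An appended row is a chain of length one.

**Lemma 5.3.** *If $P(\mathbf H)\ne0$ for an $m$-chain matrix $\mathbf H\in L^{h\times n}$, then $P(\mathbf K_{h,m}(\mathbf t,\mathbf b))\ne0$ for some $\mathbf b$ over $L$.*

*Proof.* Suppose two chains start at $\mathbf v$ and $\mathbf w$ and have lengths $\lambda$ and $\mu$ with $\lambda\ge\mu+2$. Replace them by the chain of length $\lambda-1$ starting at $\mathbf v$ and the chain of length $\mu+1$ starting at $\mathbf v\mathbf D^{\lambda-1-\mu}+\varepsilon\mathbf w$.

For $\varepsilon\ne0$, the new matrix is row equivalent to $\mathbf H$ with the row $\mathbf v\mathbf D^{\lambda-1}$ replaced by $\mathbf v\mathbf D^{\lambda-1}+\varepsilon\mathbf w\mathbf D^\mu$. So $P$ stays nonzero for all but finitely many $\varepsilon$. The sum of the squared lengths decreases, so the process ends with lengths that differ by at most one. ∎

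### 5.2 Two Good Matrices

To prove $h$-goodness, it is enough to treat hypergraphs with few vertices.

**Lemma 5.4.** *Let $p\ge1$ be an integer and $\theta\le h+1-\lceil k/p\rceil$. Suppose that every hypergraph on $2\le s\le p+1$ vertices separated by $\mathbf H$ has a partition $\pi$ with*
$$|\pi|\ge2\quad\text{and}\quad\operatorname{wt}(\mathcal J/\pi)<\theta(|\pi|-1).\tag{7}$$
*Then $\mathbf H$ is $h$-good.*

*Proof.* By (5) and induction, separated hypergraphs with $2\le s\le p+1$ have weight less than $\theta(s-1)\le h(s-1)$.

Suppose that a separated $\mathcal J$ with $s>p+1$ has weight at least $h(s-1)$. We may assume that no $J_j$ is empty. Put $e_i:=|\{j\mid i\in J_j\}|-h$. Then $\sum_ie_i=\operatorname{wt}(\mathcal J)+n-hs\ge k$.

Let $\Omega$ consist of $p+1$ vertices with the largest $e_i$. Either $e_i\ge1$ on $\Omega$, or $e_i\le0$ outside $\Omega$. In both cases $\sum_{i\in\Omega}e_i\ge\min\{k,p+1\}$. Therefore
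$$\operatorname{wt}(\mathcal J[\Omega])\ge\sum_{i\in\Omega}(e_i+h)-n\ge hp-\max\{0,k-p-1\}\ge\theta p,$$
a contradiction. ∎

In the next two propositions, $\pi$ comes from a flag of subspaces spanned by the solution. This device is borrowed from Chen and Zhang [CZ25].

**Proposition 5.1.** *Let $t_1,\dots,t_\ell\in F$ be distinct, let $m_0=(r+1)p$, and let $\mathbf b$ consist of indeterminates. Then every hypergraph on $2\le s\le p+1$ vertices separated by $\mathbf K_{d,m_0}(\mathbf t,\mathbf b)$ has a partition satisfying (7) with $\theta=d+p$.*

*Proof.* Let $L=F(\mathbf b)$. For $f=(f_0,\dots,f_{m_0-1})\in L[x]^{m_0}$, put $\operatorname{Deg}f:=\max_\iota(m_0\deg f_\iota+\iota)$. Identify $L^d$ with $\{f\mid\operatorname{Deg}f<d\}$, so that $f\mathbf h_j=\sum_\iota f_\iota(t_{l(j)})\,b_{\iota,j}$.

Take a solution with distinct $\eta_1,\dots,\eta_s$ and $\eta_s=0$. After renumbering, $\eta_1,\dots,\eta_\rho$ form a basis of its span over $L(x)$. Put
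$$M_u:=L[x]^{m_0}\cap\langle\eta_1,\dots,\eta_u\rangle_{L(x)},\qquad M:=M_\rho .$$
Let $\rho_j$ be the dimension of the span of the differences $(\eta_i-\eta_{i'})(t_{l(j)})$ with $i,i'\in J_j$.

*(Step 1: counting parameters.)* For each residue modulo $m_0$ attained by $\operatorname{Deg}$ on $M\setminus\{0\}$, choose an element of least such $\operatorname{Deg}$ with leading coefficient $1$. These elements generate $M$ by reduction of leading terms. The leading terms of their $L[x]$-multiples cannot cancel. So they form a basis $Y_1,\dots,Y_\rho$, and
$$\eta_i=\sum_uX_{iu}Y_u,\qquad\deg X_{iu}\le\epsilon_u:=\Big\lfloor\frac{d-1-\operatorname{Deg}Y_u}{m_0}\Big\rfloor .$$
Since $(X_{iu})$ has rank $\rho$, all $\epsilon_u\ge0$. Put $\epsilon:=\sum_u\epsilon_u$.

Let $L_0\subseteq L$ be generated over $F$ by the coefficients of all $Y_u$ and $X_{iu}$. The $j$-th column of $\mathbf b$ satisfies $\rho_j$ independent linear equations over $L_0$. Since $L/F$ has transcendence degree $m_0n$, we obtain
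$$\sum_j\rho_j\le\operatorname{trdeg}_FL_0\le\sum_u\operatorname{Deg}Y_u+p(\epsilon+\rho)\le\rho(d-1+p)-(m_0-p)\epsilon.\tag{8}$$

*(Step 2: the partition.)* Let $\pi$ consist of $\Omega_0=\{s\}$ and $\Omega_u=\{i\mid\eta_i\in M_u\setminus M_{u-1}\}$ for $u\in[\rho]$. Each $M_u/M_{u-1}$ is free of rank one, so $M$ has a basis $E_1,\dots,E_\rho$ adapted to this flag. The module $M$ is a direct summand of $L[x]^{m_0}$, so this basis stays linearly independent at every $x=t_l$.

For $i\in\Omega_u$ with $u\ge1$, let $\xi_i\in L[x]\setminus\{0\}$ be the coefficient of $E_u$ in $\eta_i$. By triangularity, $\xi_i\prod_{v\in[\rho]\setminus\{u\}}\xi_v$ is a constant multiple of a $\rho\times\rho$ minor of $(X_{iu})$. Hence $\deg\xi_i\le\epsilon$, and $\xi_i(t_{l(j)})=0$ for at most $r\epsilon$ columns $j$.

For each $j$, pick one vertex of $J_j$ in each part that $J_j$ meets. Discard those $i\neq s$ with $\xi_i(t_{l(j)})=0$. The remaining vectors $\eta_i(t_{l(j)})$ are affinely independent. With (8), this gives
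$$\operatorname{wt}(\mathcal J/\pi)\le\sum_j\rho_j+pr\epsilon\le\rho(d+p-1).\qquad∎$$

For generic $\mathbf t$, the loss $p$ can be replaced by a logarithm. Let $z_1,\dots,z_\ell$ be indeterminates and $R:=F[z_1,\dots,z_\ell]$. Put $x_j:=\zeta_jz_{l(j)}$, where the $\zeta_j\in F^*$ are distinct within each block. The following theorem is proved in the Appendix. Its dimensions are taken over the constant field $F$.

**Theorem 5.1.** *Let $\mathcal A\subseteq R[x]$ be an $F$-subspace of dimension $\rho\ge1$ whose elements have $x$-degree less than $d$. Then*
$$\sum_{j=1}^n\dim_F\{f\in\mathcal A\mid f(x_j)=0\}\le\rho\Big(d-1+\frac r2\log_2\rho\Big).$$

**Proposition 5.2.** *Every hypergraph on $2\le s\le p+1$ vertices separated by $(x_j^u)_{u<d,\,j\in[n]}$ has a partition satisfying (7) with $\theta=d+\lfloor\frac r2\log_2p\rfloor$.*

*Proof.* After clearing denominators, we have a solution consisting of distinct polynomials $\eta_i\in R[x]$ with $\eta_s=0$. Let $\eta_1,\dots,\eta_\rho$ be a basis of their $F$-span $\mathcal A$. Partition the vertices according to the least $u\in\{0,\dots,\rho\}$ with $\eta_i\in\langle\eta_1,\dots,\eta_u\rangle_F$.

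If $J_j$ meets $a\ge1$ parts, then differences of representatives give $a-1$ independent elements of $\mathcal A$ that vanish at $x_j$. Theorem 5.1 yields $\operatorname{wt}(\mathcal J/\pi)\le\rho(d-1+\frac r2\log_2p)<\theta\rho$. ∎

### 5.3 Proof of Claim 1

**Cases (i) and (iii).** Fix a support system satisfying (3), and choose parameters as follows.

- In case (i), let $p=\lceil k/r\rceil$ and $c=\lfloor\frac r2\log_2p\rfloor+\lceil k/p\rceil-1$. Let $m_0\in\{r,r+1\}$ be coprime to $q$, and take the $\zeta_j$ to be $m_0$-th roots of unity. Then $\mathbf H_0=(x_j^u)_{u<d}$ is an $m_0$-chain matrix for $t_l=z_l^{m_0}$. We have $m_0+c\le2r+\frac r2\log_2p\le m$.
- In case (iii), let $p=\lceil\sqrt{k/(r+2)}\rceil$, $c=p+\lceil k/p\rceil-1$, $m_0=(r+1)p$ and $\mathbf H_0=\mathbf K_{d,m_0}(\mathbf t,\mathbf b)$. We have $m_0+c\le(r+2)p+k/p\le m$.

In both cases take $d=\max\{h-c,0\}$. Then $\mathbf H_0$ is $h$-good. This is vacuous for $d=0$, and otherwise follows from Lemma 5.4 with Proposition 5.2 or 5.1.

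Append $h-d\le c$ generic rows to obtain an $m$-chain matrix $\mathbf H$ with $h$ rows. By Lemma 5.1 and repeated use of Lemma 5.2, every hypergraph separated by $\mathbf H$ has $\delta=0$.

Suppose that $P(\mathbf H)=0$. Then the hypergraph of the support system has $\kappa\ge1$. For its solution partition $\pi$, (3) gives
$$\operatorname{wt}(\mathcal J/\pi)=\sum_{\Omega\in\pi}|S_\Omega|-n\ge h(|\pi|-1).$$
By (6), the separated hypergraph $\mathcal J/\pi$ has $\delta\ge1$, a contradiction. Thus $P(\mathbf H)\neq0$, and Lemma 5.3 proves the claim.

**Case (ii).** We use the list-decoding form of the GM-MDS theorem [BGM23]. It states that in an $[\ell,d]$ Reed-Solomon code with algebraically independent evaluation points, the Hamming distances from any word to $s\ge2$ distinct codewords sum to more than $(s-1)(\ell-d)$. Equivalently, $\mathbf V=(t_l^e)_{e<d,\,l\in[\ell]}$ is $d$-good. By Lemma 5.1, every hypergraph separated by $\mathbf V$ has $\delta=0$.

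Take $d=\lfloor h/r\rfloor$. Let $\mathbf H_0$ be the direct sum of $r$ copies of $\mathbf V$, where the $\iota$-th copy occupies the $\iota$-th column of every block. This is an $r$-chain matrix.

Let $\mathfrak C$ be the class of hypergraphs in which $J_j$ depends only on $l(j)$. For these, the solutions and dependencies of $\mathbf H_0$ are direct sums of $r$ copies of those of $\mathbf V$. So separated members of $\mathfrak C$ have $\delta=0$. Append $h-rd\le r-1$ generic rows. By Lemma 5.2, the resulting $m$-chain matrix $\mathbf H$ has the same property.

Put $T_i:=[n]\setminus Z_i$. Consider the two-vertex hypergraph with $J_j=V$ for $j\in T_i$ and $J_j=\varnothing$ otherwise. Its weight exceeds $h$, so by (6) it is not separated. Hence $\mathbf H|_{T_i}$ has rank $h$.

Let $W_i$ be the space of vectors in $\ker\mathbf H$ supported in $T_i$. For nonempty $\Omega\subseteq[k]$, consider the hypergraph $J_j=\{i\in\Omega\mid j\in T_i\}$ and its solution partition $\pi$. By (6) and (1),
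$$h+\kappa=h|\pi|-\operatorname{wt}(\mathcal J/\pi)=|T_\Omega|-\sum_{\Omega'\in\pi}(|T_{\Omega'}|-h)\le|T_\Omega|-|\Omega| .$$
As in Lemma 4.1, the solutions correspond to the words on $T_\Omega$ orthogonal to $\sum_{i\in\Omega}W_i$. Thus $\dim\sum_{i\in\Omega}W_i\ge|\Omega|$.

By Rado's theorem [Rad42], these inequalities allow us to choose linearly independent $\mathbf g_1,\dots,\mathbf g_k$ from any spanning sets of $W_1,\dots,W_k$. Each $W_i$ is spanned by vectors supported in $(h+1)$-subsets of $T_i$ on which $\mathbf H$ has rank $h$. Choose the $\mathbf g_i$ among these, with corresponding subsets $S_i$.

Independence forces $|S_{[k]}|\ge h+k=n$, so the $S_i$ form a support system. Lemmas 4.1 and 5.3 finish the proof. ∎

## 6 Lower Bounds on the Extension Degree

Corollary 4.1 might suggest that $m\ge r$ always suffices. This is false for every $r\ge2$, however large $q$ is.

**Theorem 6.1.**

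- *(a) For every $r\ge2$, there is a block-wise pattern satisfying (1), with $\ell=2r-1$ and $k=(r-1)(2r-1)$, that no LRS code with $m\le2r-2$ realizes.*
- *(b) Let $r\ge1$, let $s\ge4$ be even, and put $\ell=\binom s2$ and $k=rs(s-2)/2$. For every $q\ge s^3$, there are a block-wise pattern satisfying (1) and distinct elements of $\mathbb F_q^*$ with the following property. Every realizing LRS code whose representatives have these norms has $m\ge rs/2>\sqrt{rk/2}$.*

*Proof.* Take a simple graph on $s$ vertices with $\ell$ edges, and assign a block of length $r$ to each edge. Let $e(\Omega)$ count the edges inside a vertex set $\Omega$. Assume that
$$r\,e(\Omega)\le h(|\Omega|-1)\quad\text{for all }\Omega\neq\varnothing,\qquad n=r\ell=h(s-1).\tag{9}$$
Let $T_v$ be the union of the blocks at the vertex $v$. Applying (9) to the complement of $v$ gives $|T_v|\ge h$.

Take $|T_v|-h$ rows with zero set $[n]\setminus T_v$. There are $2n-hs=n-h$ rows in total. They satisfy (1), because
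$$|T_\Omega|=\sum_{v\in\Omega}|T_v|-r\,e(\Omega)\ge h+\sum_{v\in\Omega}(|T_v|-h).$$

Suppose that $\mathcal C_k(\mathbf a,\boldsymbol\beta)$ realizes this pattern with $m<h$. Its dual $\mathcal C_h(\bar{\mathbf a},\boldsymbol\gamma)$ contains both $\boldsymbol\gamma$ and $(t_{l(j)}\gamma_j)_j$, with $\mathbf t$ as in (2). Let $\lambda_v\in\mathbb F_q[x]$ have degree at most one and satisfy
$$\lambda_v(t_l)=\lambda_{v'}(t_l)\qquad\text{for every edge }l=\{v,v'\}.\tag{10}$$

The dual codewords $\mathbf c_v=(\lambda_v(t_{l(j)})\gamma_j)_j$ then define a word $\mathbf w$ that equals $\mathbf c_v$ on $T_v$. This word is orthogonal to every row of the constrained generator matrix, so it is itself a dual codeword. The dual is MDS and $|T_v|\ge h$, so $\mathbf w=\mathbf c_v$ for all $v$. Hence all $\lambda_v$ coincide. It remains to exhibit solutions of (10) in which they do not.

(a) Let $s=r+1$ and $h=2r-1$. Join the vertices $1$ and $2$ to each other and to all other vertices. For $|\Omega|\ge2$ we have $e(\Omega)\le2|\Omega|-3$, which implies (9) because $|\Omega|\le r+1$. For arbitrary distinct $t_l$, put $\lambda_1=0$ and $\lambda_2=x-t_{\{1,2\}}$. Determine each other $\lambda_v$ by interpolation at $t_{\{1,v\}}$ and $t_{\{2,v\}}$.

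(b) Take the complete graph and $h=rs/2$, so that (9) holds. Since $q\ge s^3$, we can greedily choose distinct $\alpha_v\in\mathbb F_q$ whose pairwise sums are distinct and nonzero. Prescribe the norms by $t_{\{v,v'\}}=\alpha_v+\alpha_{v'}$, and put $\lambda_v=\alpha_vx-\alpha_v^2$. ∎

## 7 Summary and Outlooks

For a fixed block length, the field size that suffices for support-constrained MSRD codes drops from exponential in $k$ to quasi-polynomial in $n$. The worst-case extension degree of LRS codes is determined exactly for Gabidulin codes and, over large base fields, for block-wise patterns. For prescribed representatives, its order is determined.

For general patterns and freely chosen representatives, we have not closed the gap between $2r-1$ and $2r+\frac r2\log_2\lceil k/r\rceil$. We conjecture that $2r-1$ is the correct value for large $q$. It also remains open whether cases (i)–(iii) of Theorem 4.1 hold for all $q>\ell$. The Reed-Solomon part of [LWWS25, Conjecture 1] is not settled here. The lower bounds concern LRS codes only, and other MSRD codes might do better.

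## Appendix: Induction Proof of Theorem 5.1

We prove a stronger statement by induction on $\ell$, with $r$ any fixed upper bound on the block lengths.

**Lemma A.1.** *Let $\mathcal V$ be an $F$-space of dimension $\rho\ge1$. Let $U_1,\dots,U_n$ and $\Phi_0\subseteq\Phi_1\subseteq\cdots$ be subspaces, with $\Phi_u=\mathcal V$ for large $u$. Let $f=\sum_{u<d}f_ux^u$ satisfy $f_u\in\Phi_u\otimes R$ for all $u$ and $f(x_j)\in U_j\otimes R$ for all $j$. Suppose that the coefficients of $f$, as a polynomial in $x,z_1,\dots,z_\ell$, span $\mathcal V$. Then*
$$\sum_j\operatorname{codim}U_j+\sum_{u\ge0}\operatorname{codim}\Phi_u\le\rho(d-1)+\frac r2\rho\log_2\rho.\tag{11}$$

To deduce Theorem 5.1, let $\mathcal V=F^\rho$ and let the components of $f$ be a basis of $\mathcal A$. Take all $\Phi_u=\mathcal V$, and let $U_j$ be the annihilator of $\{\alpha\in F^\rho\mid\alpha\cdot f(x_j)=0\}$.

*Proof.* If $\ell=0$, there are no $U_j$, and $\Phi_{d-1}=\mathcal V$. So (11) holds. Now let $\ell\ge1$, and put $z=z_\ell$, $B=B_\ell$ and $R'=F[z_1,\dots,z_{\ell-1}]$. Spaces with a negative index are zero.

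*(Step 1: splitting $\mathcal V$.)* Write $f=\sum_\nu z^\nu f^{(\nu)}$ with $f^{(\nu)}=\sum_uf_{u,\nu}x^u$ and $f_{u,\nu}\in\mathcal V\otimes R'$. Let $\mathcal V_\nu$ be spanned by the coefficients of $f^{(0)},\dots,f^{(\nu)}$. Put $G_\nu=\mathcal V_\nu/\mathcal V_{\nu-1}$ and $\rho_\nu=\dim G_\nu$.

For a subspace $U\subseteq\mathcal V$, let $U^{(\nu)}$ be the image of $U\cap\mathcal V_\nu$ in $G_\nu$. Then $\sum_\nu\operatorname{codim}U^{(\nu)}=\operatorname{codim}U$.

If $\rho_\nu>0$, the image $\bar f^{(\nu)}$ of $f^{(\nu)}$ satisfies the hypotheses in $G_\nu$ for the first $\ell-1$ blocks, with the spaces $U_j^{(\nu)}$ and the chain $(\Phi_u^{(\nu)})_u$. Fix $\mu$ with $\rho_\mu$ maximal. For this index we construct a smaller chain that accounts for the block $B$.

*(Step 2: the new chain.)* Define the $F[x]$-modules
$$\Lambda^0=\bigoplus_u\Phi_ux^u,\qquad\Lambda=\{v\in\Lambda^0\mid v(\zeta_j)\in U_j\text{ for all }j\in B\}.$$
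The $\zeta_j$ with $j\in B$ are distinct and nonzero, and $\Lambda^0\supseteq x^N\mathcal V[x]$ for some $N$. By interpolation,
$$X:=\dim_F\mathcal V[x]/\Lambda=\sum_u\operatorname{codim}\Phi_u+\sum_{j\in B}\operatorname{codim}U_j .$$

Filter $\mathcal V[x]$ by the spaces $\mathcal E_e=\bigoplus_u\mathcal V_{e-u}x^u$, and identify $\mathcal E_e/\mathcal E_{e-1}$ with $\bigoplus_{\nu\le e}G_\nu$. Let $\Psi_e\subseteq\bigoplus_\nu G_\nu$ be the image of $\Lambda\cap\mathcal E_e$. Then
$$X=\sum_{e\ge0}\Big(\sum_{\nu\le e}\rho_\nu-\dim\Psi_e\Big).\tag{12}$$

Multiplication by $x$ shows that $\Psi_e\subseteq\Psi_{e+1}$. Multiplication by the monic polynomial $x^{r-|B|}\prod_{j\in B}(x-\zeta_j)$ maps $\Lambda^0\cap\mathcal E_{e-r}$ into $\Lambda\cap\mathcal E_e$ and preserves the image in $\bigoplus_\nu G_\nu$. Hence
$$\bigoplus_\nu\Phi^{(\nu)}_{e-r-\nu}\subseteq\Psi_e.\tag{13}$$
Let $\Gamma_u$ be the projection of $\Psi_{u+\mu}$ to $G_\mu$. This chain is increasing, and by (13) it reaches $G_\mu$.

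Consider $v_e=\sum_uf_{u,e-u}x^u$. For $j\in B$, the value $v_e(\zeta_j)$ is the coefficient of $z^e$ in $f(x_j)$. Hence $v_e\in(\Lambda\cap\mathcal E_e)\otimes R'$. Taking $e=u+\mu$ gives $\bar f_{u,\mu}\in\Gamma_u\otimes R'$. So $\bar f^{(\mu)}$ also satisfies the hypotheses with the chain $(\Gamma_u)_u$.

*(Step 3: counting.)* Apply rank-nullity to the projection $\Psi_e\to G_\mu$. By (13),
$$\dim\Psi_e\ge\dim\Gamma_{e-\mu}+\sum_{\nu\ne\mu}\dim\Phi^{(\nu)}_{e-r-\nu}.$$
Substituting into (12) gives
$$X\le\sum_{u\ge0}\operatorname{codim}\Gamma_u+\sum_{\nu\ne\mu}\Big(r\rho_\nu+\sum_{u\ge0}\operatorname{codim}\Phi_u^{(\nu)}\Big).$$

Apply the induction hypothesis to $G_\mu$ with the chain $\Gamma$, and to the other nonzero $G_\nu$ with the chains $\Phi^{(\nu)}$. With $0\log_20=0$, the left side of (11) is then at most
$$\rho(d-1)+\frac r2\Big(\sum_\nu\rho_\nu\log_2\rho_\nu+2\sum_{\nu\ne\mu}\rho_\nu\Big).$$

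It remains to use the inequality familiar from edge isoperimetry in the hypercube,
$$a\log_2a+b\log_2b+2b\le(a+b)\log_2(a+b)\qquad(a\ge b>0),$$
which follows from the concavity of the binary entropy. Adding the other $\rho_\nu$ to $\rho_\mu$ one at a time bounds the bracket by $\rho\log_2\rho$. ∎

## References

- [BDG24] J. Brakensiek, M. Dhar, S. Gopi. Generalized GM-MDS: Polynomial codes are higher order MDS. STOC 2024. arXiv:2310.12888.
- [BGM23] J. Brakensiek, S. Gopi, V. Makam. Generic Reed-Solomon codes achieve list-decoding capacity. STOC 2023. arXiv:2206.05256.
- [CZ25] Y. Chen, Z. Zhang. Explicit folded Reed-Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. STOC 2025. arXiv:2408.15925.
- [DSY14] S. H. Dau, W. Song, C. Yuen. On the existence of MDS codes over small fields with constrained generator matrices. ISIT 2014.
- [GLSTW21] Z. Guo, R. Li, C. Shangguan, I. Tamo, M. Wootters. Improved list-decodability and list-recoverability of Reed-Solomon codes via tree packings. FOCS 2021.
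- [GXYZ24] Z. Guo, C. Xing, C. Yuan, Z. Zhang. Random Gabidulin codes achieve list decoding capacity in the rank metric. arXiv:2404.13230.
- [Liu24] H. Liu. *Channel Coding based on Skew Polynomials and Multivariate Polynomials*. Dissertation, Technical University of Munich, 2024.
- [Lov77] L. Lovász. Flats in matroids and geometric graphs. In *Combinatorial Surveys*, Academic Press, 1977.
- [Lov18] S. Lovett. MDS matrices over small fields: A proof of the GM-MDS conjecture. FOCS 2018. arXiv:1803.02523.
- [LWWS25] H. Liu, H. Wei, A. Wachter-Zeh, M. Schwartz. Linearized Reed-Solomon codes with support-constrained generator matrix and applications in multi-source network coding. *IEEE Trans. Inf. Theory* 71(2), 2025. arXiv:2212.07991.
- [Mar18] U. Martínez-Peñas. Skew and linearized Reed-Solomon codes and maximum sum rank distance codes over any division ring. *J. Algebra* 504, 2018.
- [MK19] U. Martínez-Peñas, F. R. Kschischang. Reliable and secure multishot network coding using linearized Reed-Solomon codes. *IEEE Trans. Inf. Theory* 65(8), 2019.
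- [Rad42] R. Rado. A theorem on independence relations. *Quart. J. Math.* 13, 1942.
- [RVW24] N. Ron-Zewi, S. Venkitesh, M. Wootters. Efficient list-decoding of polynomial ideal codes with optimal list size. arXiv:2401.14517.
- [YH19] H. Yildiz, B. Hassibi. Optimum linear codes with support-constrained generator matrices over small fields. *IEEE Trans. Inf. Theory* 65(12), 2019.
- [YH20] H. Yildiz, B. Hassibi. Gabidulin codes with support constrained generator matrices. *IEEE Trans. Inf. Theory* 66(6), 2020.
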